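\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Groundstates of Choquard equations with local repulsion]
{Groundstates of Choquard equations\\ with local repulsion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu and Moroz on the existence, regularity and sharp decay of a positive groundstate of
$$-\Delta u+\eps u-(I_\alpha*|u|^p)|u|^{p-2}u+|u|^{q-2}u=0\quad\text{in $\R^N$},$$
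for every $\eps>0$ and in the whole optimal range of $p$ and $q$. The groundstate is obtained by the direct method, with no Lagrange multiplier. One family of test functions shows that every finite energy solution, of any sign, lies in all Lebesgue spaces, whether the exponents are subcritical or supercritical. The decay rates follow from Sturm comparison and a Riccati equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The subject of this note is the equation
\begin{equation}\tag{$P_\eps$}\label{P}
-\Delta u+\eps u-(I_\alpha*|u|^p)|u|^{p-2}u+|u|^{q-2}u=0\quad\text{in $\R^N$}.
\end{equation}
Throughout, $N\ge3$, $\alpha\in(0,N)$, $\eps>0$, and $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Riesz kernel, with $A_\alpha=\frac{\Gamma((N-\alpha)/2)}{\pi^{N/2}2^\alpha\Gamma(\alpha/2)}$.
The convolution term models an attraction at long distances and the last term a repulsion at short distances. For $N=3$, $\alpha=p=2$ and $q=4$ one gets the stationary Gross--Pitaevskii--Poisson equation of a self-gravitating condensate; see \cite{LM,GHLM} for the physical literature.

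Without the last term, \eqref{P} is the Choquard equation. Its groundstates were studied by Lieb \cite{Lieb} in the physical case, and by Moroz and Van Schaftingen \cite{MVS13} for general exponents. With the repulsive term, the optimal existence theorem is due to Liu and Moroz \cite[Theorem 1.1]{LM}. It is the starting point of the analysis of the limits $\eps\to0$ and $\eps\to\infty$ in \cite{LM,GHLM}. Our aim is to give a simpler proof of that theorem. The limit profiles are not discussed here.

\subsection{Existence and properties of groundstates for \eqref{P}}
Weak solutions of \eqref{P} are the critical points in $H^1\cap L^q(\R^N)$ of
$$
\cI(u):=\int_{\R^N}\Big(\frac12|\nabla u|^2+\frac\eps2u^2+\frac1q|u|^q\Big)dx-\frac1{2p}\int_{\R^N}(I_\alpha*|u|^p)|u|^p\,dx .
$$
A nontrivial weak solution is a \emph{groundstate} if no other nontrivial weak solution, sign-changing or not, has smaller energy $\cI$.

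\begin{theorem}[Liu and Moroz]\label{main}
Suppose that either $\frac{N+\alpha}{N}<p<\frac{N+\alpha}{N-2}$ and $q>2$, or $p\ge\frac{N+\alpha}{N-2}$ and $q>\frac{2Np}{N+\alpha}$. For every $\eps>0$ there is a groundstate $u\in H^1\cap L^1\cap C^2(\R^N)$ of \eqref{P} which is positive, radial and monotone decreasing in $|x|$. With $a:=A_\alpha\|u\|_p^p$ and some $C_\eps\in(0,\infty)$, it satisfies:
\begin{itemize}
\item if $p>2$,
$$\lim_{|x|\to\infty}u(x)|x|^{\frac{N-1}2}e^{\sqrt\eps|x|}=C_\eps;$$
\item if $p=2$,
$$\lim_{|x|\to\infty}u(x)|x|^{\frac{N-1}2}\exp\int_{\rho}^{|x|}\sqrt{\eps-\frac{a}{s^{N-\alpha}}}\,ds=C_\eps,\qquad \rho:=(a/\eps)^{\frac1{N-\alpha}};$$
\item if $p<2$,
$$\lim_{|x|\to\infty}u(x)|x|^{\frac{N-\alpha}{2-p}}=(a/\eps)^{\frac1{2-p}}.$$
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{LM} the integral in the case $p=2$ starts at $\nu=a^{1/(N-\alpha)}$. For $\eps\ge1$ this changes only the value of $C_\eps$. For $\eps<1$ the radicand is negative on $(\nu,\rho)$, so we start at $\rho$, as does the restatement in \cite[Theorem 1.1]{GHLM}.
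\end{remark}

The proof in \cite{LM} is the only one we know that covers the whole range of exponents. Ours differs from it in three places.

\begin{itemize}
\item \emph{Regularity.} In \cite{LM} nonnegative solutions are treated by three different $L^s$--iterations, one of which rests on a contraction inequality of Ponce. When $p\le\frac{N+\alpha}{N-2}$ and $q\le\frac{2N}{N-2}$, Li and Ma \cite{LiMa} obtain local regularity of all solutions from the nonlocal Brezis--Kato estimate of \cite{MVS15}. We use only Lemma \ref{step}. It moves the exponent of integrability up or down by a fixed amount, for all admissible $p,q$ and for solutions of any sign.

\item \emph{Decay.} In \cite{LM} the barrier arguments and linear asymptotic results of \cite[Section 6]{MVS13} are adapted. We instead use the monotonicity of $u$. It reduces the case $p<2$ to comparison with $\cosh$ and $\sin$, and the case $p\ge2$ to one integration of a Riccati equation.

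\item \emph{Existence.} In \cite{LM} the energy is minimised on the Poho\v zaev manifold, following \cite{Shatah,Ruiz}. One must then bound the manifold away from zero, show that it is nondegenerate, and eliminate a Lagrange multiplier. The last two steps need regularity and Poho\v zaev identities for auxiliary equations. We minimise the maximum of $\cI$ along dilations. The level is the same, but none of these steps is needed.
\end{itemize}

The underlying techniques are classical. Testing with truncated powers is the method of Moser \cite{Moser} and of Brezis and Kato \cite{BK}. Dilation paths were used to identify groundstate levels by Jeanjean and Tanaka \cite{JT}, and for Choquard equations in \cite{MVS15,LiMa}. Differentiating a maximum along fibres is familiar from the Nehari method \cite{SW}. Compactness through rearrangement goes back to \cite{Lieb} and is also used in \cite{LM}. The Riccati argument is a form of the Liouville--Green approximation, cf.\ \cite[Chapter XI]{Hartman}. What we have not found elsewhere is the two-sided iteration of Lemma \ref{step} and the treatment of $p<2$ in Section \ref{s-decay}.

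Section \ref{s-setup} fixes the variational framework. Section \ref{s-reg} contains the regularity of weak solutions and the Poho\v zaev identity, and Section \ref{s-decay} the decay asymptotics. The groundstate is constructed in Section \ref{s-exist}. Only textbook results are used without proof.

\subsubsection*{\bf Notation}
We write $\|\cdot\|_s$ for the norm of $L^s=L^s(\R^N)$, and $2^*=\frac{2N}{N-2}$. Integrals without a domain are over $\R^N$. A radial function is also regarded as a function of $r=|x|$. The letter $C$ denotes positive constants that may change from line to line.

\section{Variational setup}\label{s-setup}

Put
$$m:=\frac{2Np}{N+\alpha},\qquad q^*:=\max\{q,2^*\}.$$
The hypothesis of Theorem \ref{main}, which we assume from now on, says exactly that $q>2$ and
\begin{equation}\label{range}
2<m<q^*.
\end{equation}
Note also that $1<p<m$ and $2p/m=1+\alpha/N$.

By the Sobolev inequality $\|u\|_{2^*}\le C\|\nabla u\|_2$, the reflexive space $\cH:=H^1\cap L^q(\R^N)$ embeds in $L^s$ for $2\le s\le q^*$. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} states that
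\begin{equation}\label{HLS}
\int(I_\alpha*|f|)|g|\le C\|f\|_{s_1}\|g\|_{s_2}\qquad\text{if }s_1,s_2>1,\quad \frac1{s_1}+\frac1{s_2}=1+\frac\alpha N.
\end{equation}
Write $\cI=K+L-D$, where
$$
K(u):=\frac12\int|\nabla u|^2,\qquad L(u):=\int\Big(\frac\eps2u^2+\frac1q|u|^q\Big),\qquad D(u):=\frac1{2p}\int(I_\alpha*|u|^p)|u|^p .
$$
By \eqref{HLS} with $s_1=s_2=m/p$, the functional $D$ is $C^1$ on $L^m$. Hence $\cI$ is $C^1$ on $\cH$, and $u\in\cH$ is a weak solution if and only if, with $W:=I_\alpha*|u|^p$,
\begin{equation}\label{weak}
\int\big(\nabla u\cdot\nabla\varphi+\eps u\varphi+|u|^{q-2}u\varphi\big)=\int W|u|^{p-2}u\varphi\qquad\text{for all }\varphi\in\cH.
\end{equation}

For $u\in\cH\setminus\{0\}$ and $t>0$ let $u_t(x):=u(x/t)$. Then
\begin{equation}\label{dil}
\cI(u_t)=t^{N-2}K(u)+t^NL(u)-t^{N+\alpha}D(u),
\end{equation}
and
\begin{equation}\label{dil'}
t^{1-N}\frac{d}{dt}\cI(u_t)=(N-2)t^{-2}K(u)+NL(u)-(N+\alpha)t^\alpha D(u)
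\end{equation}
decreases strictly from $+\infty$ to $-\infty$. Its unique zero $t(u)$ depends continuously on $u$ and is the maximum point of \eqref{dil}. Define
$$
\cJ(u):=\max_{t>0}\cI(u_t)>0,\qquad c:=\inf_{u\in\cH\setminus\{0\}}\cJ(u)\ge0 .
$$
The functional $\cJ$ is invariant under dilations, and $\cJ(u)=\cI(u)$ when $t(u)=1$.

Finally, if $u\ge0$ is radial and nonincreasing, then integrating $u^s$ over the ball of radius $|x|$ gives
\begin{equation}\label{radial}
u(x)\le C\|u\|_s|x|^{-N/s}\qquad(1\le s<\infty).
\end{equation}

\section{A priori regularity and the Poho\v zaev identity}\label{s-reg}

In this section $u\in\cH$ is an arbitrary weak solution of \eqref{P}.

\begin{lemma}\label{step}
Let $\beta\ge-1$ and $u\in L^{m+\beta}$. Then $u\in L^{2+\beta}$. If $\beta\ge0$, then also $u\in L^{q^*+\beta}$.
\end{lemma}

\begin{proof}
Define $s_1,s_2$ by
$$
\frac1{s_1}=\frac\alpha N+\frac{m-p}{m+\beta},\qquad \frac1{s_2}=1-\frac{m-p}{m+\beta}=\frac{p+\beta}{m+\beta}.
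$$
Since $m+\beta\ge m-1>m/2$, we have $0<\frac{m-p}{m+\beta}<\frac{2(m-p)}m=1-\frac\alpha N$. Thus $s_1,s_2$ are admissible in \eqref{HLS}. Clearly $|u|^{p+\beta}\in L^{s_2}$. Since $u\in L^m\cap L^{m+\beta}$ and $\frac{2p-m}{m}=\frac\alpha N$, H\"older's inequality gives $|u|^p=|u|^{2p-m}|u|^{m-p}\in L^{s_1}$. Therefore
$$M:=\int W\big(|u|^p+|u|^{p+\beta}\big)<\infty.$$

For $n\ge1$ let $T_n:=\min\{\max\{|u|,1/n\},n\}$. The function $uT_n^\beta$ is a Lipschitz function of $u$ that vanishes at $0$, so it belongs to $\cH$. Its gradient is $\gamma_nT_n^\beta\nabla u$, where $\gamma_n=1+\beta\ge0$ on $\{1/n<|u|<n\}$ and $\gamma_n=1$ elsewhere. As $T_n$ lies between $1$ and $|u|$, we have $|u|^pT_n^\beta\le|u|^p+|u|^{p+\beta}$. So \eqref{weak} with $\varphi=uT_n^\beta$ gives
\begin{equation}\label{test}
\int\gamma_nT_n^\beta|\nabla u|^2+\int\big(\eps u^2+|u|^q\big)T_n^\beta\le M .
\end{equation}
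Letting $n\to\infty$, Fatou's lemma yields $u\in L^{2+\beta}\cap L^{q+\beta}$.

If $\beta\ge0$, then $\gamma_n\ge1$ and $|\nabla(uT_n^{\beta/2})|\le(1+\frac\beta2)T_n^{\beta/2}|\nabla u|$. By \eqref{test}, the Sobolev inequality and Fatou's lemma, $u\in L^{2^*(1+\beta/2)}$. Since $2\le 2^*+\beta\le2^*(1+\frac\beta2)$, also $u\in L^{2^*+\beta}$.
\end{proof}

\begin{proposition}[Regularity]\label{reg}
Every weak solution belongs to $L^1\cap L^\infty\cap C^2(\R^N)$.
\end{proposition}

\begin{proof}
The set $S:=\{s\in[1,\infty):u\in L^s\}$ is an interval containing $m$. For $s\in S$, Lemma \ref{step} with $\beta=s-m$ says that
$$
s+(q^*-m)\in S\quad\text{if }s\ge m,\qquad\qquad s-(m-2)\in S\quad\text{if }s\ge m-1 .
$$
Both step lengths are positive by \eqref{range}. The first rule shows that $S$ is unbounded. The second shows that $S$ contains $m-1$, and then that it contains $1$. Thus $S=[1,\infty)$.

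Split $I_\alpha=(I_\alpha-1)_++\min\{I_\alpha,1\}$. The first term is in $L^1\cap L^\sigma$ for some $\sigma>1$, and the second is bounded and Lipschitz. As $|u|^p\in L^s$ for all $s\in[1,\infty)$, the potential $W$ is bounded. Hence
$$\Delta u=\eps u+|u|^{q-2}u-W|u|^{p-2}u$$
is in $L^s$ for all large $s$. By the Calder\'on--Zygmund estimate \cite[Chapter 9]{GT}, $u\in W^{2,s}(\R^N)$ for some $s>N$, so $u$ is bounded and Lipschitz. Then $|u|^p$ is Lipschitz and integrable, and the same splitting shows that $W$ is Lipschitz. Thus $\Delta u$ is H\"older continuous, and $u\in C^2(\R^N)$ by Schauder theory \cite[Chapter 4]{GT}.
\end{proof}

The next identity is well known for regular solutions, cf.\ \cite[Proposition 3.1]{MVS13}. We include the proof by domain variations.

\begin{proposition}[Poho\v zaev identity]\label{poh}
Every weak solution satisfies
$$(N-2)K(u)+NL(u)=(N+\alpha)D(u).$$
In particular, if $u\ne0$ then $t(u)=1$ and $\cI(u)=\cJ(u)\ge c$.
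\end{proposition}

\begin{proof}
Let $X\in C_c^\infty(\R^N;\R^N)$ and $\Phi_\tau(x):=x+\tau X(x)$, which is a diffeomorphism for small $|\tau|$. Since $u\in C^2$ and $X$ has compact support, the curve $\tau\mapsto u\circ\Phi_\tau^{-1}$ is differentiable in $\cH$ at $\tau=0$. So $\cI(u\circ\Phi_\tau^{-1})$ has zero derivative there. Changing variables by $\Phi_\tau$ and differentiating under the integral signs, we get
\begin{multline*}
\int\Big[\Big(\frac12|\nabla u|^2+\frac\eps2u^2+\frac1q|u|^q\Big)\dv X-\nabla u\cdot(\nabla X)\nabla u\Big]dx\\
=\frac1{2p}\iint I_\alpha(x-y)|u(x)|^p|u(y)|^p\,\Theta(x,y)\,dx\,dy,
\end{multline*}
where
$$\Theta(x,y):=\dv X(x)+\dv X(y)-(N-\alpha)\frac{(x-y)\cdot(X(x)-X(y))}{|x-y|^2}.$$
The differentiation is justified because $|X(x)-X(y)|\le C|x-y|$. Now take $X(x)=\eta(x/R)x$, where $\eta\in C_c^\infty(\R^N)$ equals $1$ near the origin. These fields are Lipschitz uniformly in $R$. As $R\to\infty$ we have $\nabla X\to\mathrm{Id}$ and $\Theta\to N+\alpha$ pointwise, and dominated convergence gives the identity. By \eqref{dil'}, it means that $t(u)=1$ when $u\neq0$.
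\end{proof}

\section{Decay at infinity}\label{s-decay}

\begin{proposition}[Decay asymptotics]\label{decay}
Let $u\in L^1\cap C^2(\R^N)$ be a positive, radial, nonincreasing solution of \eqref{P}. Then $u$ has the asymptotics stated in Theorem \ref{main}.
\end{proposition}

\begin{proof}
By \eqref{radial}, $u(x)\le C|x|^{-N}$. We first find the behaviour of $W$, as in \cite[Section 6]{MVS13}, and then argue in one dimension.

\medskip\noindent
{\bf Step 1.} {\em Let $0<\delta\le1$ and $\delta<N(p-1)$. Then}
\begin{equation}\label{W}
\big|W(x)-a|x|^{\alpha-N}\big|\le C|x|^{\alpha-N-\delta}\qquad(|x|\ge1).
\end{equation}

The left-hand side is at most $\int|I_\alpha(x-y)-I_\alpha(x)|\,u(y)^p\,dy$. For $|y|\le|x|/2$ the mean value theorem gives $|I_\alpha(x-y)-I_\alpha(x)|\le C|y|^\delta|x|^{\alpha-N-\delta}$, and $\int|y|^\delta u^p\,dy<\infty$ because $Np-\delta>N$. The remaining region contributes at most
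$$C\int_{|y|>|x|/2}\big(I_\alpha(x-y)+I_\alpha(x)\big)|y|^{-Np}\,dy,$$
which is finite and, by scaling, a multiple of $|x|^{\alpha-Np}$. This proves \eqref{W}.

\medskip\noindent
{\bf Step 2.} {\em Two comparison facts.}

Set
$$V:=\eps+u^{q-2}-Wu^{p-2},\qquad Q:=V+\frac{(N-1)(N-3)}{4r^2},\qquad w:=r^{\frac{N-1}2}u.$$
Then $u''+\frac{N-1}ru'=Vu$ and $w''=Qw$ on $(0,\infty)$. For $\kappa>0$ and $0<r_1<r_2$:
\begin{itemize}
\item[(A)] if $V\ge\kappa^2$ on $[r_1,r_2]$, then $u(r_2)\le2u(0)e^{-\kappa(r_2-r_1)}$;
\item[(B)] if $Q\le-\kappa^2$ on $[r_1,r_2]$, then $r_2-r_1\le\pi/\kappa$.
\end{itemize}
In (A) we have $u''\ge\kappa^2u$, since $u'\le0$. With $\phi(r):=\cosh\kappa(r_2-r)$, the Wronskian $u'\phi-u\phi'$ is therefore nondecreasing on $[r_1,r_2]$, and it equals $u'(r_2)\le0$ at $r_2$. So $u/\phi$ is nonincreasing, and $u(r_2)\le u(r_1)/\phi(r_1)$, which gives (A). Fact (B) is Sturm's comparison of $w>0$ with $\sin\kappa(r-r_1)$.

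\medskip\noindent
{\bf Step 3.} {\em Case $p<2$.}

Let $g(r):=ar^{\alpha-N}u(r)^{p-2}$. We must show that $g(r)\to\eps$. By \eqref{W}, both $V$ and $Q$ have the form
$$\eps+o(1)-(1+o(1))g\qquad\text{as }r\to\infty.$$
Moreover $r^{N-\alpha}g(r)$ is nondecreasing, because $u$ is nonincreasing. Hence for $0<\theta<1$,
$$
g\le\theta^{\alpha-N}g(R)\ \text{ on }[\theta R,R],\qquad g\ge\theta^{N-\alpha}g(R)\ \text{ on }[R,R/\theta].
$$

Suppose that $g(R_n)\le\ell<\eps$ for a sequence $R_n\to\infty$. Fix $\theta$ with $\theta^{\alpha-N}\ell<\eps$. Then for some $\kappa>0$ and all large $n$ we have $V\ge\kappa^2$ on $[\theta R_n,R_n]$. By (A), $u(R_n)\le Ce^{-\kappa(1-\theta)R_n}$. As $p<2$, this forces $g(R_n)\to\infty$, a contradiction.

Suppose that $g(R_n)\ge\ell>\eps$ for a sequence $R_n\to\infty$. Fix $\theta$ with $\theta^{N-\alpha}\ell>\eps$. Then for some $\kappa>0$ and all large $n$ we have $Q\le-\kappa^2$ on $[R_n,R_n/\theta]$. The lengths of these intervals tend to infinity, contradicting (B). Thus $g(r)\to\eps$.

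\medskip\noindent
{\bf Step 4.} {\em Case $p\ge2$.}

Now $V(r)\to\eps$, so $u$ decays exponentially by (A). Let $b:=a$ if $p=2$ and $b:=0$ if $p>2$. For large $r$ put
$$k(r):=\sqrt{\eps-br^{\alpha-N}},\qquad h:=Q-k^2+k'.$$
The function $h$ is integrable at infinity. Indeed, $k$ is monotone and bounded, and
$$Q-k^2=u^{q-2}+\frac{(N-1)(N-3)}{4r^2}-\big(Wu^{p-2}-br^{\alpha-N}\big).$$
The last bracket decays exponentially if $p>2$. If $p=2$, it is bounded by $Cr^{\alpha-N-1}$, by \eqref{W} with $\delta=1$.

The function $\xi:=-w'/w$ solves $\xi'=\xi^2-Q$, and $\xi\ge-\frac{N-1}{2r}$ since $u'\le0$. Choose $r_0$ so large that $\xi+k\ge\sqrt\eps/2$ and $Q\le2\eps$ on $[r_0,\infty)$. There $\xi\le\sqrt{2\eps}$, for otherwise $\xi'\ge\xi^2-2\eps$ would make $\xi$ blow up at a finite radius. So $z:=\xi-k$ is bounded on $[r_0,\infty)$. It solves $z'=(\xi+k)z-h$, whence $|z|'\ge\frac{\sqrt\eps}2|z|-|h|$ almost everywhere. Integrating,
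$$\frac{\sqrt\eps}2\int_{r_0}^\infty|z|\,dr\le\sup_{r\ge r_0}|z|+\int_{r_0}^\infty|h|\,dr<\infty.$$
But $-z$ is the derivative of $\log w(r)+\int_{r_0}^rk\,ds$. Hence $w(r)\exp\int_{r_0}^rk\,ds$ has a finite positive limit, which is the assertion both for $p=2$ and for $p>2$.
\end{proof}

\section{Proof of the existence}\label{s-exist}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $c$ is attained, and that a dilation of the minimiser is the required groundstate.

\medskip\noindent
{\bf Step 1.} {\em There is a nonnegative, radial, nonincreasing $u\in\cH\setminus\{0\}$ with $\cI(u)=\cJ(u)=c$.}

Let $\cJ(u_n)\to c$. Replacing $u_n$ by the symmetric decreasing rearrangement of $|u_n|$ preserves $L$, does not increase $K$ and does not decrease $D$, by the P\'olya--Szeg\H o and Riesz inequalities \cite[Lemma 7.17 and Theorem 3.7]{LL}. By \eqref{dil} it does not increase $\cJ$. So we may take $u_n$ nonnegative, radial and nonincreasing, and dilate it so that $D(u_n)=1$. Then
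$$K(u_n)+L(u_n)=\cI(u_n)+1\le\cJ(u_n)+1,$$
so $(u_n)$ is bounded in $\cH$. Along a subsequence it converges to some $u$, weakly in $\cH$ and almost everywhere. By \eqref{radial},
$$u_n(x)\le C\min\{|x|^{-N/2},|x|^{-N/q^*}\},$$
and the right-hand side is in $L^m$ by \eqref{range}. By dominated convergence $u_n\to u$ in $L^m$. Thus $D(u)=1$, and in particular $u\ne0$. Since $K$ and $L$ are weakly lower semicontinuous, for every $t>0$
$$\cI(u_t)\le\liminf_{n\to\infty}\cI((u_n)_t)\le c.$$
Hence $\cJ(u)=c$. After one more dilation, $t(u)=1$.

\medskip\noindent
{\bf Step 2.} {\em $u$ is a weak solution.}

Fix $\varphi\in\cH$. For small $\tau>0$ let $v:=u+\tau\varphi$ and $t:=t(v)$. Then
$$\cI(v_t)=\cJ(v)\ge c=\cJ(u)\ge\cI(u_t),$$
that is,
$$t^{N-2}\big(K(v)-K(u)\big)+t^N\big(L(v)-L(u)\big)-t^{N+\alpha}\big(D(v)-D(u)\big)\ge0.$$
Divide by $\tau$ and let $\tau\to0$. Since $t\to t(u)=1$, we obtain $\langle\cI'(u),\varphi\rangle\ge0$. As $\varphi$ is arbitrary, $\cI'(u)=0$.

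\medskip\noindent
{\bf Step 3.} {\em Conclusion.}

By Proposition \ref{poh}, every nontrivial weak solution has energy at least $c=\cI(u)$. So $u$ is a groundstate. By Proposition \ref{reg}, $u\in L^1\cap C^2(\R^N)$. Since $-\Delta u+(\eps+u^{q-2})u\ge0$, the strong maximum principle \cite[Theorem 3.5]{GT} gives $u>0$. The asymptotics follow from Proposition \ref{decay}.
\end{proof}

\begin{remark}
The monotonicity of $u$ is strict. Otherwise $u$ is constant on an annulus, and by \eqref{P} so is $W$. Take distinct points $x,x'$ of this annulus on the same ray from the origin, with $|x|<|x'|$. Let $\sigma$ be the reflection that exchanges them, and let $H$ be the open half-space of points closer to $x$. Then
$$0=W(x)-W(x')=\int_H\big(I_\alpha(x-y)-I_\alpha(x'-y)\big)\big(u(y)^p-u(\sigma y)^p\big)\,dy.$$
On $H$ the first factor is positive, and the second is nonnegative because $|\sigma y|>|y|$. So $u=u\circ\sigma$. On the opposite ray this reads $u(r)=u(r+|x|+|x'|)$ for all $r\ge0$, which is impossible for a positive function that tends to zero.
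\end{remark}

\end{document}
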